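# GREAT CIRCLE FIBRATIONS and TIGHTNESS: a PROOF by STRETCHING

Claude

*Autonomous unpublished manuscript*

We give a short proof of Gluck's theorem that the 2-planes orthogonal to a smooth great circle fibration of the 3-sphere form a tight contact structure. A linear stretch of $R^4$ makes the fibres meet those of a Hopf fibration at acute angles, and then the straight line between the two dual one-forms consists of contact forms.

**MAIN THEOREM** [Gluck, 2018]. *Suppose $A$ is a unit vector field tangent to a smooth fibration $F$ of $S^3$ by great circles, and put $\alpha = \langle A, \cdot\,\rangle$. Then $\alpha \wedge d\alpha$ vanishes nowhere, and the contact structure $\xi_F = \ker\alpha$ is tight. Indeed, $\xi_F$ is isotopic to the contact structure orthogonal to a Hopf fibration.*

## An overview of the proofs.

Call a smooth unit vector field on $S^3$ a **great circle field** if its orbits are great circles. Any orthonormal coordinates $x_1, y_1, x_2, y_2$ on $R^4$, of either orientation, give complex coordinates $z_j = x_j + iy_j$, and with them the **Hopf field** $H(p) = ip$.

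**Proposition 1.** *The one-form dual to a great circle field is a contact form.*

**Proposition 2.** *Any great circle field $A$ is joined by a smooth path of great circle fields to a field $B$ such that $\langle B, H\rangle > 0$ everywhere, for some Hopf field $H$.*

**Proposition 3.** *If two great circle fields $B$ and $H$ satisfy $\langle B, H\rangle > 0$ everywhere, then every convex combination of their dual one-forms is a contact form.*

Together these give a path of contact forms from $\alpha$ to the standard one.

## Earlier proofs, and acknowledgments.

The proof in [Gluck, 2018] rests on [Gluck - Warner, 1983]. The contact condition is computed from the description of great circle fibrations by distance-decreasing maps $S^2 \to S^2$, and tightness comes from the deformation retraction onto the Hopf fibrations.

The contact condition also follows from a Ricci curvature criterion found in [Aazami, 2015] and [Harris - Paternain, 2016]. A short proof with Jacobi fields appears in [Becker, 2024]. Our proof of Proposition 1 is Becker's eigenvector argument, written in $R^4$ so that Jacobi fields are not needed.

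The new part is the proof of tightness. Becker deduces tightness from a general result on periodic Reeb flows. Harris and Paternain sketch in a remark why all these contact forms are equivalent: they identify the base as $S^2$ and the Euler class as $-1$, apply Moser's theorem on the base, and trivialize a flat circle bundle. Propositions 2 and 3 use no base space, bundle theory or classification of fibrations. They need only a compactness argument and Stokes' theorem.

Proposition 2 is an elementary substitute for Gluck and Warner's result that their distance-decreasing map has image in an open hemisphere, which amounts to saying that $A$ makes an acute angle with some Hopf field. Enlarging a term that is positive off a circle, and interpolating linearly between contact forms, are familiar devices from the theory of open books [Giroux, 2002]. The final appeal to the two tools below is the same as Gluck's.

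## Tools to be used in the proofs.

**(1) Gray stability.** If $\alpha_s$, $0 \le s \le 1$, is a smooth path of contact forms on a closed manifold, then some isotopy starting at the identity carries $\ker\alpha_0$ to $\ker\alpha_s$ at time $s$. See [Gray, 1959] or [Geiges, 2008, Theorem 2.2.2].

**(2) The standard contact structure is tight.** The 2-planes orthogonal to a Hopf field form a tight contact structure on $S^3$, that is, one with no overtwisted disk [Bennequin, 1983].

## Set up for proving the Main Theorem.

Let $A$ be a great circle field, regarded as a map $S^3 \to R^4$, with dual one-form $\alpha$. Its flow is

$$\varphi_t(p) = p\cos t + A(p)\sin t .$$

Fix a point $p$. Let $\xi_p = \ker \alpha_p$, the orthogonal complement of $p$ and $A(p)$ in $R^4$, and let $D: T_pS^3 \to R^4$ be the derivative of $A$ at $p$. For tangent vectors $v$ and $w$ at $p$,

$$d\alpha(v, w) = \langle Dv, w\rangle - \langle Dw, v\rangle . \tag{a}$$

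Differentiating $\langle A, A\rangle = 1$ and $\langle A, p\rangle = 0$ gives $\langle Dv, A\rangle = 0$ and $\langle Dv, p\rangle = -\alpha(v)$. Hence $D$ maps $\xi_p$ into itself.

The orbit through $p$ has acceleration $D(A) = -p$, so (a) gives $d\alpha(A, \cdot\,) = 0$. Therefore, for any one-form $\gamma$ and any basis $v, w$ of $\xi_p$,

$$(\gamma\wedge d\alpha)(A, v, w) = \gamma(A)\, d\alpha(v, w). \tag{b}$$

Comparing this with the case $\gamma = \alpha$, where $\alpha(A) = 1$, we get

$$\gamma\wedge d\alpha = \gamma(A)\ \alpha\wedge d\alpha . \tag{c}$$

## Proof of Proposition 1.

Suppose $\alpha\wedge d\alpha = 0$ at $p$. By (b), $d\alpha$ vanishes on $\xi_p$. By (a), the map $D: \xi_p \to \xi_p$ is then symmetric, so it has an eigenvector $v \ne 0$ with real eigenvalue $\lambda$. But then

$$d\varphi_t(v) = (\cos t + \lambda \sin t)\, v$$

is zero for some $t$. This is impossible, because $\varphi_t$ is a diffeomorphism. ∎

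## Proof of Proposition 2.

Pick an orbit $C$ of $A$. Choose orthonormal coordinates in which $C$ is the circle $z_2 = 0$ and $A(p) = ip$ along $C$. Define functions on $S^3$ by

$$a(p) = (dx_1\wedge dy_1)(p, A(p)), \qquad b(p) = (dx_2\wedge dy_2)(p, A(p)).$$

On $C$ we have $a = 1$ and $b = 0$.

The function $b$ vanishes only on $C$. For if $b(p) = 0$, then the $z_2$-components of $p$ and $A(p)$ are linearly dependent over the reals, so some point $p\cos t + A(p)\sin t$ has $z_2 = 0$. The orbit through $p$ then meets $C$, and so equals $C$.

Since $S^3 - C$ is connected, $b$ has constant sign there. Replacing $y_2$ by $-y_2$ if necessary, we may assume $b > 0$ off $C$. The compact set $\{a \le 0\}$ misses $C$, so $b$ has a positive lower bound on it. Elsewhere $a > 0$ and $b \ge 0$. Hence for some large $K > 1$,

$$a + K^2 b > 0 \quad \text{on all of } S^3 .$$

Now we stretch. For $1 \le k \le K$, put

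$$T_k(z_1, z_2) = (z_1, kz_2), \qquad \psi_k(p) = T_kp\,/\,|T_kp| .$$

Since $T_k$ is linear and invertible, $\psi_k$ is a diffeomorphism of $S^3$ taking great circles to great circles. Pushing $A$ forward by $\psi_k$ and rescaling to unit length therefore gives a smooth path of great circle fields $A_k$, with $A_1 = A$. Let $B = A_K$.

The Hopf field of our coordinates satisfies $\langle H(q), v\rangle = \omega(q, v)$, where $\omega = dx_1\wedge dy_1 + dx_2\wedge dy_2$. At $q = \psi_K(p)$, the vector $d\psi_K(A(p))$ differs from $T_KA(p)/|T_Kp|$ by a multiple of $q$. Thus

$$\langle H(q),\, d\psi_K(A(p))\rangle = \frac{\omega(T_Kp,\ T_KA(p))}{|T_Kp|^2} = \frac{a(p) + K^2 b(p)}{|T_Kp|^2} > 0 ,$$

and so $\langle B, H\rangle > 0$ everywhere. ∎

## Proof of Proposition 3.

Let $\beta$ and $\eta$ be the one-forms dual to $B$ and $H$, and consider the positive function $c = \langle B, H\rangle = \eta(B) = \beta(H)$. Applying (c) to each of the two fields gives

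$$\eta\wedge d\beta = c\ \beta\wedge d\beta, \qquad \beta\wedge d\eta = c\ \eta\wedge d\eta .$$

By Proposition 1, $\beta\wedge d\beta$ and $\eta\wedge d\eta$ are volume forms. They orient $S^3$ in the same way, since otherwise the exact form

$$d(\beta\wedge\eta) = c\,(\beta\wedge d\beta - \eta\wedge d\eta)$$

would vanish nowhere, contrary to Stokes' theorem.

Now let $\gamma = r\beta + s\eta$, with constants $r, s \ge 0$ and $r + s = 1$. Then

$$\gamma\wedge d\gamma = (r^2 + rsc)\ \beta\wedge d\beta + (s^2 + rsc)\ \eta\wedge d\eta .$$

The two coefficients are nonnegative and never both zero, so $\gamma \wedge d\gamma$ is a volume form. ∎

## Proof of the Main Theorem.

The field $A$ is a great circle field, so $\alpha\wedge d\alpha$ vanishes nowhere by Proposition 1.

Take the path from $A$ to $B$ and the Hopf field $H$ given by Proposition 2. By Proposition 1, the dual forms along this path are contact forms, running from $\alpha$ to $\beta$. By Proposition 3, the segment from $\beta$ to $\eta$ also consists of contact forms.

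Tool (1), applied to each of these two paths, shows that $\xi_F$ is isotopic to $\ker\eta$, which is tight by Tool (2). Diffeomorphisms preserve tightness, so $\xi_F$ is tight. ∎

## Next steps.

On a closed orientable Riemannian 3-manifold, a unit geodesic vector field $X$ with $\mathrm{Ric}(X) > 0$ is orthogonal to a contact structure, by the criterion mentioned earlier. Whether this structure must be tight is raised in [Becker, 2024].

The proof of Proposition 3 applies unchanged to two such fields that make an acute angle. Is there a replacement for the stretch of Proposition 2 in that setting?

## References.

1959  J. W. Gray, *Some global properties of contact structures*, Ann. of Math. 69, 421–450.

1983  D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108, 87–161.

1983  H. Gluck and F. Warner, *Great circle fibrations of the three-sphere*, Duke Math. J. 50, 107–132.

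2002  E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM Beijing, Vol. II, 405–414.

2008  H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press.

2015  A. B. Aazami, *The Newman–Penrose formalism for Riemannian 3-manifolds*, J. Geom. Phys. 94, 1–7.

2016  A. Harris and G. P. Paternain, *Conformal great circle flows on the 3-sphere*, Proc. Amer. Math. Soc. 144; arXiv:1308.6591.

2018  H. Gluck, *Great circle fibrations and contact structures on the 3-sphere*, arXiv:1802.03797.

2024  T. Becker, *Geodesic vector fields, induced contact structures and tightness in dimension three*, arXiv:2403.12903.
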